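\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[$GW(R)$ for arbitrary residue fields]{Presenting the Grothendieck-Witt ring of a semilocal ring with arbitrary residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit presentation of the Grothendieck-Witt ring of symmetric bilinear forms over every semilocal ring, and more generally over every LG-ring. We use it to determine all connected Noetherian semilocal rings for which this ring is the zero-th Milnor-Witt $K$-group. We also show that Morel's description of Milnor-Witt $K$-theory as a fibre product fails for local rings of residue characteristic $2$ in every degree $n\geq 2$.
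\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a commutative ring. For $a\in R^*$, write $\an{a}$ for the corresponding element of the group ring $\Z[R^*]$, and put $\pf{a}=1-\an{a}$ and $h=1+\an{-1}$. The zero-th Milnor-Witt $K$-group $K_0^{MW}(R)$ is the quotient ring of $\Z[R^*]$ by the following relations.
\begin{itemize}
\item[(R1)] $\pf{a^2}=0$ for $a\in R^*$.
\item[(R2)] $\pf{a}\,h=0$ for $a\in R^*$.
\item[(St)] $\pf{a}\pf{1-a}=0$ for $a,1-a\in R^*$.
\end{itemize}
Over a field, this is the Grothendieck-Witt ring $GW(R)$ of inner product spaces \cite[Lemma IV.1.1]{MH}. Rogers and Schlichting \cite[Theorem 1.3]{RS} proved the same for local rings with residue field different from $\F_2$, and showed that it fails for $\F_2[x]/(x^4)$. Nicolas \cite{Ni} then found a different presentation for local rings with residue field $\F_2$.

In this paper we give one presentation which holds for all semilocal rings, and we determine how far the theorem of Rogers and Schlichting extends, both in the ring and in the degree.

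\vspace{1ex}
\noindent{\bf Statement of results.}
By a residue field of $R$ we mean $R/\m$ for a maximal ideal $\m$. One calls $R$ an \emph{LG-ring} if every polynomial in $R[X_1,\dots,X_N]$ which takes a non-zero value over each residue field takes a unit value over $R$. Semilocal rings are LG-rings by the Chinese remainder theorem. So are zero-dimensional rings and the ring of all algebraic integers \cite{EG}.

Our inner product spaces are free modules of finite rank with a non-degenerate symmetric bilinear form $\bb$, and we put $\q(x)=\bb(x,x)$. Their Grothendieck ring is $GW(R)$. Projective modules of constant rank over an LG-ring are free \cite{EG}, so this is the usual ring when $R$ is a connected LG-ring. Sending $\an{a}$ to the form $axy$ defines a ring homomorphism
\[
\pi:\Z[R^*]\longrightarrow GW(R).
\]
A \emph{binary move} changes an ordered orthogonal basis into another one in at most two places. In Section \ref{sec:chain} we define one further explicit move $T$, which changes four vectors.

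\begin{theorem}[Chain Lemma]\label{thm:chain}
Let $R$ be an LG-ring, and let $B,C$ be orthogonal bases of an inner product space of rank $n\geq2$.
\begin{enumerate}
\item If no residue field is $\F_2$, then binary moves transform $B$ into $C$.
\item If $n\geq5$ and $\q$ takes the values $1,1,-1$ on the first three vectors of $B$, then binary moves and $T$ transform $B$ into $C$.
\end{enumerate}
\end{theorem}

For local rings, part (1) is \cite[Theorem 1.2]{RS}. We use the case of fields in our proof.

For $u,v\in R$ with $1-u,\,1-v,\,1-uv\in R^*$, put
\[
D(u,v)=1-\an{1-u}-\an{1-v}+\an{(1-u)(1-v)(1-uv)}\in\Z[R^*].
\]

\begin{theorem}[Presentation of $GW(R)$]\label{thm:pres}
For every LG-ring $R$, the map $\pi$ identifies $GW(R)$ with the quotient ring of $\Z[R^*]$ by {\rm(R1)}, {\rm(R2)} and the following relations.
\begin{itemize}
\item[(R3)] $\pf{a}\pf{b}=0$ for $a,b\in R^*$ such that $ax^2+by^2=1$ for some $x,y\in R$.
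\item[(R4)] $\an{t}D(u,v)=D(tu,t^{-1}v)$ for $t\in R^*$ and $u,v\in R$ such that both sides are defined.
\end{itemize}
If no residue field is $\F_2$, then {\rm(R4)} can be omitted.
\end{theorem}

Adding the relation $h=0$ gives a presentation of the Witt ring $W(R)$. For connected semilocal rings, Knebusch, Rosenberg and Ware \cite[Theorem 1.16]{KRW} showed that all isometries between diagonal forms of rank $4$, taken together, give a complete set of relations. Nicolas made this explicit in the local case. The sufficiency of binary relations for semilocal rings without residue field $\F_2$ also goes back to the work of Knebusch, Rosenberg and Ware, and we claim no novelty for that case. The proof of Theorem \ref{thm:pres} is in Section \ref{sec:pres} and does not use these results.

Our main application is the following.

\begin{theorem}[Comparison with $K_0^{MW}$]\label{thm:comp}
Let $R$ be an LG-ring. The surjection $K_0^{MW}(R)\to GW(R)$ is an isomorphism in each of the following cases.
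\begin{itemize}
\item[(a)] Every residue field has at least $4$ elements.
\item[(b)] One maximal ideal has residue field $\F_3$, and the residue fields of all other maximal ideals have at least $7$ elements.
\item[(c)] $(R,\m)$ is a finite local ring with residue field $\F_2$, and either $R\cong\Z[i]/(4)$, or
\[
\dim_{\F_2}\m/\m^2\leq2,\qquad 2\in\m^2,\qquad (R^*)^2=1+\m^2.
\]
\end{itemize}
If $R$ is connected, Noetherian and semilocal, then it is an isomorphism in no other case.
\end{theorem}

For local rings, cases (a) and (b) together are the theorem of Rogers and Schlichting. Semilocal rings in which $2$ is invertible were treated by Gille \cite{Gi} under restrictions on the residue fields. Theorem \ref{thm:comp} shows that the residue fields interact. For example, the map is an isomorphism for the semilocalisation of $\Z$ at $\{3,7\}$ or at $\{5,7\}$, but not at $\{3,5\}$. The proof is in Section \ref{sec:comp}.

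Finally, let $I(R)\subset W(R)$ be the fundamental ideal of a local ring $R$. For $n\geq1$ there is a natural map
\[
\mu_n:K_n^{MW}(R)\longrightarrow K_n^M(R)\times_{I^n(R)/I^{n+1}(R)}I^n(R),
\]
recalled in Section \ref{sec:higher}. It is an isomorphism for fields \cite{Mo}, including those of characteristic $2$ \cite{Ca}. It is also an isomorphism for local rings containing an infinite field of characteristic not $2$ \cite{GSZ}. In view of \cite{RS}, one might expect it to be an isomorphism for all local rings with large residue field. This is true only in degree $1$.

\begin{theorem}[Higher degrees]\label{thm:higher}
Let $k$ be a perfect field of characteristic $2$.
\begin{enumerate}
\item The map $\mu_1$ is an isomorphism for every local ring whose residue field has at least $4$ elements.
\item For every $n\geq2$, there is an Artinian local ring with residue field $k$ for which $\mu_n$ is not injective.
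\item For $n\geq3$ and $R=k[x_1,\dots,x_n]/(x_1,\dots,x_n)^2$, Milnor's map $K_n^M(R)/2\to I^n(R)/I^{n+1}(R)$ is not injective.
\end{enumerate}
\end{theorem}

These counterexamples are singular, and we make no claim about regular local rings in degrees $n\geq2$.

\section{The Chain Lemma}\label{sec:chain}

Let $(e_1,\dots,e_n)$ be an orthogonal basis of $V$, and put $a_i=\q(e_i)$. The move $M_{ij}(x,y,z)$ replaces $(e_i,e_j)$ by
\[
\bigl(xe_i+ye_j,\ z(-ya_je_i+xa_ie_j)\bigr).
\]
It is \emph{admissible} if $z$ and $c=a_ix^2+a_jy^2$ are units. The new vectors are then orthogonal, with values $c$ and $z^2a_ia_jc$. The admissible $M_{ij}$ are exactly the binary moves. They include the identity and the transpositions.

To define $T$, write $(a,b,c,d)=(a_1,a_2,a_3,a_4)$ and put
\[
s=a+b+c,\qquad t=s/d,\qquad u=1-s/a,\qquad v=1-s/b.
\]
We call $T$ \emph{admissible} if $s$, $1-tu$ and $1-t^{-1}v$ are units. In that case
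\begin{equation}\label{eq:uv}
1-u=s/a,\qquad 1-v=s/b,\qquad 1-uv=-sc/(ab)
\end{equation}
are units too. Let $g=e_1+e_2+e_3$, $f_1=(s/a)e_1-g$ and $f_2=(s/b)e_2-g$. Then $f_1,f_2$ are orthogonal to $g$ and $e_4$, and their Gram matrix is $-s\left(\begin{smallmatrix}u&1\\1&v\end{smallmatrix}\right)$. The move $T$ replaces $e_1,\dots,e_4$ by
\[
g,\qquad f_1+e_4,\qquad f_2+te_4,\qquad (t-v)f_1+(1-tu)f_2+t(1-uv)e_4.
\]
Using $s=td$, one checks that these vectors are pairwise orthogonal, with values
\begin{equation}\label{eq:values}
s,\qquad d(1-tu),\qquad dt^2(1-t^{-1}v),\qquad -dt^2(1-tu)(1-t^{-1}v)(1-uv).
\end{equation}
So the result is again an orthogonal basis.

If $(a,b,c)=(1,1,-1)$, then $s=1$ and $u=v=0$, so $T$ is admissible. In particular $T$ is always admissible over $\F_2$. There it is, up to order, the \emph{flip}, which adds to each of four basis vectors the sum of all four.

The flip is also the source of the extra relation in \cite{Ni}. Flips and permutations are known to generate the orthogonal group over $\F_2$ \cite{Ja}. We need to control the number of flips as well.

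\begin{lemma}\label{lem:flip}
For $n\geq5$ there is an integer $m\geq1$ such that any two orthonormal bases of $\F_2^n$ are connected by permutations and exactly $m$ flips.
\end{lemma}

\begin{proof}
We first connect a basis $e$ to a basis $(c_1,\dots,c_n)$, for any $n$, by induction. The number $r$ of non-zero coordinates of $c_1$ in the basis $e$ is odd. If $r=n>1$, then $\q(c_2)=\bb(c_2,c_1)=0$, which is absurd. If $3\leq r<n$, flip three vectors which occur in $c_1$ together with one which does not. This lowers $r$ by $2$. So we reach a basis containing $c_1$, and we continue inside $c_1^\perp$.

A flip is an involution, so each basis lies on a closed path of length $2$. For $n\geq5$ it also lies on one of length $3$. Indeed, the bases obtained by flipping $e_1,e_2,e_3,e_4$ and by flipping $e_1,e_2,e_3,e_5$ share the vector $e_1+e_2+e_3$, and they differ by the flip of their other four vectors in the span of $e_1,\dots,e_5$. As there are finitely many bases, every sufficiently large $m$ works.
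\end{proof}

Fix an orthogonal basis $B$ of $V$. A \emph{program} is a finite list of moves. Each parameter of a binary move in it is either free, or equal to $1$, or prescribed to be a coordinate of a given vector of $V$ in the current basis. A program may also demand that certain parameters, or the coordinates of a given vector in the final basis, be units. It \emph{runs} over an $R$-algebra $S$ if the free parameters can be chosen in $S$ so that, starting from the image of $B$, all moves are admissible and all demands are met.

\begin{lemma}\label{lem:program}
For each program there is $f\in R[X_1,\dots,X_N]$ such that the program runs over an $R$-algebra $S$ if and only if $f$ takes a unit value on $S^N$. Hence, over an LG-ring, a program runs if it runs over every residue field.
\end{lemma}

\begin{proof}
Take the free parameters as variables. Inductively, the current basis is an orthogonal basis over a ring $R[X][1/f]$. The next move or demand asks that finitely many further elements be inverted, and we multiply $f$ by their numerators.
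\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Write $C=(c_1,\dots,c_n)$. Let $\Gamma$ be the following elimination program. For the pairs $i<j$ in lexicographic order, apply $M_{ij}(x,y,1)$, where $x,y$ are the $i$-th and $j$-th coordinates of $c_i$ in the current basis. This move makes these two coordinates $1$ and $0$.

Suppose that all moves of $\Gamma$ are admissible. By induction on $i$, after the pair $(i,n)$ the basis begins with $c_1,\dots,c_i$. So the final basis is $C$ up to a unit in the last place, which one more binary move corrects. Moreover, $\Gamma$ is admissible when started at $C$. In that case $y=0$ and $x$ is a unit at every step, and the moves only rescale vectors.

Let $\Omega$ consist of one move $M_{ij}$ with free parameters for each pair $i<j$. Put $m=0$ in case (1), and take $m$ from Lemma \ref{lem:flip} in case (2). Let $P_k$ be the following program, read from left to right:
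\[
P_k=(\Omega^k\,T)^m\ \Omega^k\ \Gamma .
\]
We claim that for each residue field $F$, the program $P_k$ runs over $F$ for all large $k$. It suffices to arrive at $C$ before $\Gamma$ starts. For $F=\F_2$ this is Lemma \ref{lem:flip}. For $F\neq\F_2$, any two orthogonal bases over $F$ are connected by binary moves \cite[Theorem 1.2]{RS}. So we can return to $B$ before each occurrence of $T$, which is then admissible, and pass to $C$ in the last block $\Omega^k$. This proves the claim.

Let $\mathfrak a_k\subset R$ be the ideal generated by the values of the polynomial attached to $P_k$ in Lemma \ref{lem:program}. Then $P_k$ runs over $R/\m$ if and only if $\mathfrak a_k\not\subset\m$. By the claim, $\mathfrak a_1+\dots+\mathfrak a_k=R$ for some $k$. If $P_j$ runs over a field and $j\leq k$, then so does $P_k$, by inserting identity moves. Thus $P_k$ runs over every residue field, and hence over $R$.
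\end{proof}

\section{Presentation of $GW(R)$}\label{sec:pres}

\begin{lemma}\label{lem:diag}
If $V$ is an inner product space over an LG-ring, then $V\perp\an{1}$ has an orthogonal basis. In particular, $\pi$ is surjective.
\end{lemma}

\begin{proof}
Over a field, every inner product space which is not alternating has an orthogonal basis. Let $A$ be a Gram matrix of $V\perp\an1$. The product of the leading principal minors of ${}^tXAX$ is a polynomial in the entries of $X$, and it takes a non-zero value over each residue field. So it takes a unit value over $R$, and the Gram-Schmidt process applies to the columns of the resulting $X$.
\end{proof}

If $a$, $b$ and $c=ax^2+by^2$ are units, then
\[
\an{c}\pf{a/c}\pf{b/c}=\an c+\an{ab/c}-\an a-\an b.
\]
So, modulo (R1), the relations (R3) are equivalent to the relations
\begin{equation}\label{eq:binary}
\an a+\an b=\an c+\an{abc}\qquad(a,\ b,\ c=ax^2+by^2\in R^*).
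\end{equation}
In the same way, (St) is equivalent to the cases of \eqref{eq:binary} in which $x$ and $y$ are units.

\begin{lemma}\label{lem:valid}
The relations {\rm(R1)--(R4)} hold in $GW(R)$ for every commutative ring $R$.
\end{lemma}

\begin{proof}
Relation (R1) is clear, and a binary move proves \eqref{eq:binary}. Let $E(u,v)$ be the space with basis $f_1,f_2$ and Gram matrix $\left(\begin{smallmatrix}u&1\\1&v\end{smallmatrix}\right)$. Rescaling $f_2$ gives
\begin{equation}\label{eq:scale}
\an t\otimes E(u,v)\cong E(tu,t^{-1}v).
\end{equation}
Suppose that $D(u,v)$ is defined, and let $\q(e)=-1$. As in \cite[Proposition 3.1]{RS}, the orthogonal vectors $f_1+e$, $f_2+e$ and $(1-v)f_1+(1-u)f_2+(1-uv)e$ give
\[
E(u,v)\perp\an{-1}\cong\an{u-1}\perp\an{v-1}\perp\an{(1-u)(1-v)(1-uv)}.
\]
In particular $E(0,0)=h$ in $GW(R)$, so \eqref{eq:scale} implies (R2). By (R2) we have $\an{-r}=h-\an r$ for all units $r$, and the last display becomes $E(u,v)=h+D(u,v)$. Now \eqref{eq:scale} implies (R4).
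\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
Let $A$ be the quotient of $\Z[R^*]$ by (R1)--(R4), where we omit (R4) if no residue field is $\F_2$. By Lemmas \ref{lem:diag} and \ref{lem:valid}, $\pi$ induces a surjection $A\to GW(R)$.

For an orthogonal basis $B=(e_i)$, put $\phi(B)=\sum_i\an{\q(e_i)}\in A$. Binary moves preserve $\phi$, by \eqref{eq:binary}. Next consider an admissible move $T$. By \eqref{eq:uv}, (R1) and (R2),
\[
\an a+\an b+\an c+\an d=\an s+\an d+h-\an sD(u,v).
\]
By \eqref{eq:values}, the four new vectors contribute
\[
\an s+\an d+h-\an dD(tu,t^{-1}v).
\]
Since $s=dt$, relation (R4) shows that $T$ preserves $\phi$.

An element of the kernel of $A\to GW(R)$ has the form $\sum\an{a_i}-\sum\an{b_j}$, where
\[
K\perp\an{a_1,\dots,a_r}\cong K\perp\an{b_1,\dots,b_r}
\]
for some inner product space $K$. By Lemma \ref{lem:diag} we may enlarge $K$ so that it is diagonal, has rank at least $5$, and begins with $\an{1,1,-1}$. Our element is then $\phi(B)-\phi(C)$ for two orthogonal bases of the same space, and it vanishes by Theorem \ref{thm:chain}.
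\end{proof}

\section{When is $GW(R)\cong K_0^{MW}(R)$?}\label{sec:comp}

Call an LG-ring $R$ \emph{good} if $K_0^{MW}(R)\to GW(R)$ is an isomorphism. By Theorem \ref{thm:pres}, this means that (R3) and (R4) hold in $K_0^{MW}(R)$. If no residue field is $\F_2$, only (R3) has to be checked.

\begin{proposition}\label{prop:ab}
LG-rings satisfying {\rm(a)} or {\rm(b)} of Theorem \ref{thm:comp} are good.
\end{proposition}

\begin{proof}
Let $a,b$ be units with $ax^2+by^2=1$. The vector $w=(x,y,1)$ in $V=\an{a,b,-1}$ satisfies $\q(w)=0$ and is non-zero over every residue field. Call a binary move \emph{regular} if its first two parameters are units. Regular moves preserve $\phi=\sum\an{\q(e_i)}\in K_0^{MW}(R)$.

Suppose that regular moves lead from the standard basis to a basis $(e_i)$ in which all coordinates $w_i$ of $w$ are units. The units $r_i=\q(e_i)w_i^2$ have sum zero, so (St) gives $\an{r_1}+\an{r_2}=\an{-r_3}+\an{-r_1r_2r_3}$. Comparing determinants, we obtain
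\[
\an a+\an b+\an{-1}=\an{r_1}+\an{r_2}+\an{r_3}=h+\an{ab},
\]
which is $\pf a\pf b=0$. By Lemma \ref{lem:program}, it therefore suffices to find one list of positions $ij$ such that, over every residue field, regular moves in these positions lead to such a basis.

Over a residue field $F$, at most one coordinate of $w$ vanishes. Say that a basis has \emph{type} $i$ if $w_i=0$, and type $0$ if no coordinate vanishes. A regular move $M_{ij}$ is the choice of an orthogonal basis of $Fe_i\perp Fe_j$ whose vectors are not proportional to $e_i$ or $e_j$. Its inverse is regular too. A regular move exists if $|F|\geq4$, because $F$ then has two distinct non-zero squares.

Let $\{i,j,l\}=\{1,2,3\}$ and $w'=w_ie_i+w_je_j$. Regular moves $M_{ij}$ act on types as follows.
\begin{itemize}
\item[(i)] Every regular move takes type $l$ to type $l$, and types $i$ and $j$ to type $0$.
\item[(ii)] Type $0$ can be taken to either of the types $i$ and $j$. Indeed, $\q(w')=-\q(e_l)w_l^2\neq0$, so $w'$ can be chosen as either of the two new vectors.
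\item[(iii)] If $|F|\geq7$, type $0$ can be taken to type $0$. Indeed, the first new vector only has to avoid at most two isotropic lines and the four lines $Fe_i$, $Fe_j$, $Fw'$, $w'^\perp$, and the plane has at least eight lines.
\end{itemize}

In case (a) we use the list $12,13,12,13$. By (i) and (ii), every initial type can be taken to type $0$:
\[
0\to1\to0\to1\to0,\qquad (1\text{ or }2)\to0\to3\to3\to0,\qquad 3\to3\to0\to1\to0.
\]

In case (b), first look at the residue field $\F_3$. If the initial type there is $l\neq0$, then $\q(e_i)=-\q(e_j)$. So $\q(e_l)$ equals one of these two values, say $\q(e_i)$. The regular move $M_{il}(1,1,1)$ is then admissible and leads to type $0$. We begin the list with $il$ if the initial type over $\F_3$ is not $0$, and in either case continue with $12,12,13,13$. Over $\F_3$, we run each repeated pair as a move from (ii) followed by its inverse, and so end in type $0$. Over the other residue fields, (i) and (iii) allow us to reach type $0$ or $3$ after $12,12$, and type $0$ after $13,13$.
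\end{proof}

\begin{lemma}\label{lem:quot}
Every non-zero quotient $R/\mathfrak a$ of a good semilocal ring $R$ is good.
\end{lemma}

\begin{proof}
The relations \eqref{eq:binary} and (R4) are indexed by tuples $(a,b,x,y)$ and $(t,u,v)$ at which certain polynomials are units. Such tuples exist over every field, for instance $(1,1,1,0)$ and $(1,0,0)$. Apply the Chinese remainder theorem to $\mathfrak a$ and the maximal ideals not containing it. It shows that every such tuple over $R/\mathfrak a$ lifts to one over $R$. The lifted relation holds in $K_0^{MW}(R)$, so the given one holds in $K_0^{MW}(R/\mathfrak a)$.
\end{proof}

\begin{proposition}\label{prop:bad}
Let $S$ be $\F_3$, $\F_5$, or a local ring of length $2$ with residue field $\F_4$. Then $\F_3\times S$ is not good.
\end{proposition}

\begin{proof}
Put $G=S^*/(S^*)^2$. Suppose that $A$ is a commutative ring and $\psi:G\to A^*$ is a homomorphism such that
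\begin{equation}\label{eq:psi}
(1+\psi(u))(1+\psi(v))=0\qquad\text{for all }u,v\in S^*\text{ with }u+v=-1.
\end{equation}
Identify $\F_3^*$ with $\{\pm1\}$. Then $\an{(\epsilon,a)}\mapsto\epsilon\,\psi(\epsilon a)$ defines a ring homomorphism $\Psi:K_0^{MW}(\F_3\times S)\to A$. Indeed, it kills $h$ and (R1). Both entries of a Steinberg relation have first component $-1$, so (St) follows from \eqref{eq:psi}.

If $e,1+e\in S^*$, then
\[
\kappa=\bigl(1+\an{(1,e)}\bigr)\pf{(1,1+e)}
\]
vanishes in $GW(\F_3\times S)$, by \eqref{eq:binary} with $a=x=1$, $b=(1,e)$ and $y=(0,1)$. We choose $\psi$ and $e$ so that $\Psi(\kappa)=(1+\psi(e))(1-\psi(1+e))$ is non-zero.

For $S=\F_3$, take $A=(\Z/4)[G]$, the canonical $\psi$, and $e=1$. Condition \eqref{eq:psi} only concerns $u=v=1$, and $\Psi(\kappa)=2(1-\psi(-1))\neq0$.

For $S=\F_5$, take $A=\Z$, the Legendre symbol $\psi$, and $e=1$. The pairs $\{u,v\}$ in \eqref{eq:psi} are $\{1,3\}$ and $\{2,2\}$, and each contains a non-square. We have $\Psi(\kappa)=4$.

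In the last case, let $\mathfrak n$ be the maximal ideal of $S$. Then $S^*=\{1,\omega,\omega^2\}\times(1+\mathfrak n)$ with $1+\omega+\omega^2=0$, and $G\cong\mathfrak n\cong(\Z/2)^2$. Take $A=(\Z/4)[G]/(\Sigma)$, where $\Sigma$ is the sum of all elements of $G$, and the canonical $\psi$. Up to order, the pairs in \eqref{eq:psi} are $u=\omega(1+\omega y)$ and $v=\omega^2(1+y)$ with $y\in\mathfrak n$. The product in \eqref{eq:psi} is $4$ if $y=0$ and $\Sigma$ otherwise, so it vanishes in $A$.

If $2=0$ in $S$, take $e=\omega(1+y)$ with $0\neq y\in\mathfrak n$, so that $1+e=\omega^2(1+\omega^2y)$. Otherwise take $e=-\omega=\omega(1+2)$, so that $1+e=\omega^2(1+2\omega)$. In both cases the classes $g,g'$ of $e,1+e$ form a basis of $G$. Then $1+g-g'-gg'$ is not a multiple of $\Sigma$ modulo $4$, so $\Psi(\kappa)\neq0$.
\end{proof}

\begin{proposition}\label{prop:F2}
A finite local ring $(R,\m)$ with residue field $\F_2$ is good if and only if it satisfies {\rm(c)} of Theorem \ref{thm:comp}. If it is good and $\m$ is principal, then $\m^4=0$.
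\end{proposition}

\begin{proof}
Put $G=R^*/(R^*)^2$ and $\delta=\dim_{\F_2}\m/\m^2$. The relation (St) is vacuous for $R$.

\emph{Step 1: if $R$ is good, then $-1$ is a square.} Otherwise there is a character $\chi:G\to\{\pm1\}$ with $\chi(-1)=-1$. It extends to a ring homomorphism $GW(R)=K_0^{MW}(R)\to\Z$. As $R$ is finite, $-1$ is a sum of $N$ squares for some $N$. By Lemma \ref{lem:diag}, we get $N+1=\an{-1}+\sum_{j=1}^N\an{c_j}$ in $GW(R)$ for some units $c_j$. Applying $\chi$ gives $N+1\leq N-1$, a contradiction.

The rings in (c) also have $-1$ as a square, so from now on we assume $-1=(1+z)^2$ with $z\in\m$. Then $2=-z^2/(1+z)\in\m^2$ and $(R^*)^2\subset1+\m^2$. Also $K_0^{MW}(R)=\Z[G]/2I_G$, where $I_G$ is the augmentation ideal. Hence $R$ is good if and only if (R3) and (R4) hold in $\F_2[G]$. In this ring, $\pf{g_1}\cdots\pf{g_r}\neq0$ exactly when $g_1,\dots,g_r$ are linearly independent in $G$. For $s,u,v\in\m$ with $s\m=0$, relation (R4) with $t=1+s$ reads
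\begin{equation}\label{eq:socle}
\pf{1+s}\,D(u,v)=0.
\end{equation}

\emph{Step 2: necessity for $\delta\geq2$.} Let $R$ be good. By Lemma \ref{lem:quot} we may pass to quotients. In $R/\m^2$, relation \eqref{eq:socle} says that $\pf{1+s}\pf{1-u}\pf{1-v}=0$ for all $s,u,v\in\m/\m^2$. Thus $\delta\leq2$.

Suppose that $\delta=2$ and $(R^*)^2\neq1+\m^2$. Divide by an ideal contained in $\m^2$ which is maximal subject to preserving this inequality. Choose $0\neq s\in\m^2$ with $s\m=0$. Equality holds in $R/(s)$, so $(1+\m^2)/(R^*)^2$ has order $2$ and is generated by $1+s$. If $u,v$ generate $\m$, then $1+s,1-u,1-v$ is a basis of $G$. The class of $1-uv$ is $1$ or $1+s$, so the left side of \eqref{eq:socle} equals $\pf{1+s}\pf{1-u}\pf{1-v}\neq0$ in $\F_2[G]$. This is a contradiction.

\emph{Step 3: necessity for $\m=(x)$.} Let $R$ be good. If $\m^3=0$, then $1+\m^2=\{1,(1+x)^2\}$ and (c) holds. So assume $\m^3\neq0$.

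Suppose that $2\in\m^3$. In $R/\m^4$ the squares of units are $1$ and $1+x^2$. Since $1+(1+x)x^2=(1+x^2)(1+x^3)$ in this ring, \eqref{eq:binary} gives $\pf{1+x}\pf{1+x^3}=0$ in $\F_2[G]$. But these two units are independent, a contradiction.

So $2\notin\m^3$. Then $z$ generates $\m$, and $R\cong\Z[i]/(\varpi^\ell)$ with $\varpi=1+i$ and $\ell\geq4$. In $\Z[i]/(\varpi^5)$ every unit has the form $i^j(1+\varpi^3r)$, so the squares of units are $\pm1$. Thus $5$ and $1-2i$ are independent there, whereas \eqref{eq:socle} with $s=4$ and $u=v=\varpi$ reads $\pf5\pf{1-2i}=0$. Hence $\ell=4$ and $R\cong\Z[i]/(4)$. This also proves the last assertion of the proposition.

\emph{Step 4: sufficiency.} Suppose first that $\delta\leq2$ and $(R^*)^2=1+\m^2$. Then $G\cong\m/\m^2$, and we can compute modulo $\m^2$. In (R3) exactly one of $x,y$ is a unit, so $a$ or $b$ is trivial in $G$. Relation (R4) becomes $\pf t\pf{1-u}\pf{1-v}=0$, which holds because $|G|\leq4$.

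Now let $R=\Z[i]/(4)$, so that $|G|=4$. Rank and determinant show that the kernel of $K_0^{MW}(R)\to GW(R)$ lies in $I_G^2/2I_G$, a group of order $2$. It suffices to find units $a,b$ with $\pf a\pf b\neq0$ in $GW(R)$.

Let $\mathcal O=\Z_2[i]$, with fraction field $K$. The Hilbert symbol $(\ ,\ )$ is non-degenerate on the four-dimensional $\F_2$-space $K^*/(K^*)^2$, in which the units span a three-dimensional subspace. So $(a,b)=-1$ for some $a,b\in\mathcal O^*$. On units the symbol factors through $G$, because square roots of elements of $1+4\mathcal O$ generate unramified extensions. All relations of Theorem \ref{thm:pres} lift from $R$ to $\mathcal O$, and the lifts hold in $GW(K)$. Therefore the determinant in $G$ and the Hasse invariant $\prod_{j<l}(a_j,a_l)$ of a diagonal form $\an{a_1,\dots,a_r}$ over $R$ depend only on its class in $GW(R)$. The Hasse invariant distinguishes $\an{a,b}$ from $\an{1,ab}$, as required.
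\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Sufficiency is contained in Propositions \ref{prop:ab} and \ref{prop:F2}. Conversely, let $R$ be good, connected, Noetherian and semilocal.

Suppose that no residue field is $\F_2$ and that (a) and (b) both fail. Then there are distinct maximal ideals $\mathfrak p,\m$ with $R/\mathfrak p=\F_3$ and $|R/\m|\in\{3,4,5\}$. We have $\m\neq\m^2$, since otherwise $\m$ would be generated by a non-trivial idempotent. So $R$ has a quotient $\F_3\times S$ as in Proposition \ref{prop:bad}, contradicting Lemma \ref{lem:quot}.

Suppose now that $R/\m=\F_2$ for some $\m$. We claim that $\m$ is a minimal prime. If not, we may divide by a smaller prime and assume that $R$ is a domain with $\m\neq0$. The powers of $\m$ are then distinct. Proposition \ref{prop:F2}, applied to $R/\m^5$, shows that $\dim\m/\m^2=2$, that $2\in\m^2$, and that every element of $1+\m^2$ is a square modulo $\m^5$.

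For $y\in\m$, the class of $(1+y)^2$ modulo $\m^4$ depends only on $y$ modulo $\m^2$. Hence $|\m^2/\m^4|\leq4$, and so $\dim\m^2/\m^3=1$. Thus $\m^2R_\m$ is principal. It follows that $\m R_\m$ is invertible and therefore principal, contradicting $\dim\m/\m^2=2$.

So $\m$ is an isolated point of $\operatorname{Spec}R$. As $R$ is connected, it is an Artinian local ring with residue field $\F_2$, and hence finite. Proposition \ref{prop:F2} now gives (c).
\end{proof}

\section{Examples in higher degrees}\label{sec:higher}

Following Hopkins and Morel \cite{Mo}, let $K_*^{MW}(R)$ be the graded ring generated by elements $[a]$ of degree $1$, for $a\in R^*$, and a central element $\eta$ of degree $-1$, subject to
\[
[a][1-a]=0\ \ (a,1-a\in R^*),\qquad [ab]=[a]+[b]+\eta[a][b],\qquad \eta(2+\eta[-1])=0.
\]
The element $\an a$ acts as $1+\eta[a]$. The quotient by $\eta$ is the Milnor $K$-theory $K_*^M(R)$. The first component of $\mu_n$ is this quotient map, and the second is given by $\eta\mapsto1$ and $[a]\mapsto\an a-1$.

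\begin{proof}[Proof of Theorem \ref{thm:higher} (1)]
Let $J\subset\Z[R^*]$ be the augmentation ideal, so that $J/J^2\cong R^*$. Let $\mathcal S\subset J^2$ be the ideal generated by (St). The map $\theta:J\to K_1^{MW}(R)$ with $\theta(\an a-1)=[a]$ is $\Z[R^*]$-linear and surjective, and it kills $\mathcal S+hJ^2$.

For a local ring whose residue field has at least $4$ elements, $\pf{a^2}\equiv h\pf a$ modulo $\mathcal S$ for all units $a$ \cite[Lemma 3.6]{RS}. So $\ker\pi=\mathcal S+hJ$ by Theorem \ref{thm:comp}. If $\mu_1\theta(\xi)=0$, then $\xi\in J^2\cap\ker\pi$. Hence $\xi\equiv h\pf a\equiv\pf{a^2}$ modulo $\mathcal S+hJ^2$ for some unit $a$. Now $\xi\in J^2$ forces $a^2=1$, so $\theta(\xi)=0$.

For surjectivity, note that the elements $[a]$ map onto $K_1^M(R)=R^*$. The kernel $I^2(R)$ of the projection from the fibre product to $R^*$ is the image of $\theta(J^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher} (2)]
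Put $r=n-1$, and let $\Lambda$ be the ring of Witt vectors of length $2$ over $k$. Let $P$ be the quotient of $\Lambda[x,u,v,y_1,\dots,y_r]$ by the squares of all variables and the products $xu$, $xv$, $xy_j$, $uy_j$, $vy_j$. Put
\[
w=uv-2x,\qquad R=P/(w),\qquad \xi=\eta[1-u][1-v][1+y_1]\cdots[1+y_r]\in K_n^{MW}(R).
\]

The image of $\xi$ in $K_n^M(R)$ is zero. In $R$, the element $1-uv=(1-x)^2$ is a square, so $D(u,v)=\pf{1-u}\pf{1-v}$ in $GW(R)$. Since $y_1u=y_1v=0$, relation (R4) with $t=1+y_1$ gives $\pf{1+y_1}D(u,v)=0$. Thus $\mu_n(\xi)=0$.

To show that $\xi\neq0$, we construct two invariants over $P$ and check that a combination of them descends to $R$.

For $a\in P^*$, let $\ell(a)=(\ell_0(a),\dots,\ell_r(a))\in\Lambda^n$ be the coefficients of $x,y_1,\dots,y_r$ in $a$, divided by the constant term of $a$. The map $\ell$ is a homomorphism, and $\ell(a)$ and $\ell(1-a)$ are proportional. So $\{a_1,\dots,a_n\}\mapsto\det(\ell(a_1),\dots,\ell(a_n))$ defines
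\[
\alpha:K_n^{MW}(P)\to K_n^M(P)\to\Lambda.
\]

The second invariant is a variant of the map $a\mapsto a\otimes a^{-1}$ used by Kato \cite{Ka}. Let $C=k[u,v,y_1,\dots,y_r]/(u^2,v^2,y_1^2,\dots,y_r^2)$. Define ring homomorphisms $a\mapsto a'$ and $a\mapsto a''$ from $P$ to $C$ by reducing coefficients modulo $2$, the first killing $x$ and all $y_j$, the second killing $x,u,v$. Then $(a'-a'')^2=0$ for all $a$. It follows that
\[
\rho(\eta)=1,\qquad \rho([a])=a'/a''-1
\]
respects the defining relations and gives a ring homomorphism $\rho:K_*^{MW}(P)\to C$. Let $\beta:K_n^{MW}(P)\to k$ be the coefficient of $uvy_1\cdots y_r$ in $\rho$. Using the isomorphism $2:k\to2\Lambda$, put $\gamma=\alpha+2\beta$.

Every variable annihilates $w$, so the kernel of $P^*\to R^*$ is $1+\Lambda w$. Steinberg pairs lift from $R$ to $P$. Hence $K_*^{MW}(R)$ is the quotient of $K_*^{MW}(P)$ by the two-sided ideal generated by the elements $[1+\lambda w]$, $\lambda\in\Lambda$. In degree $n$, this ideal is spanned by products of $\eta^m$, one factor $[1+\lambda w]$, and $r+m$ further factors $[b_i]$, in some order. We have
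\[
\ell(1+\lambda w)=(-2\lambda,0,\dots,0),\qquad \rho([1+\lambda w])=\lambda uv,
\]
and
\[
uv\,\rho([b])=uv\Bigl(\sum_{j=1}^r\ell_j(b)y_j+\text{terms of higher degree in the }y_j\Bigr).
\]
If $m>0$, both $\alpha$ and $\beta$ vanish on such a product. If $m=0$, put $\Delta=\det(\ell_j(b_i))_{1\leq i,j\leq r}$. Then $\alpha$ takes the value $\pm2\lambda\Delta$, and $\beta$ takes the value $\lambda\Delta$ modulo $2$. As $4=0$ in $\Lambda$, the map $\gamma$ vanishes in both cases, so it descends to $K_n^{MW}(R)$.

On the evident lift of $\xi$ to $P$, the map $\alpha$ vanishes and $\rho$ takes the value $uvy_1\cdots y_r$. Therefore $\gamma(\xi)=2\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher} (3)]
Relation (R4) with $t=1-x_3$, $u=x_1$ and $v=x_2$ gives $\pf{1-x_1}\pf{1-x_2}\pf{1-x_3}=0$ in $GW(R)$. So the symbol $\{1-x_1,\dots,1-x_n\}$ maps to zero in $I^n(R)/I^{n+1}(R)$. As in the previous proof, the determinant of the linear coefficients, divided by the constant terms, defines a homomorphism $K_n^M(R)/2\to k$. It takes the value $1$ on this symbol.
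\end{proof}

\begin{thebibliography}{KRW}

\bibitem[Ca]{Ca} R.~Carlier, \emph{Milnor-Witt K-theory and Witt K-theory of a field}, arXiv:2306.16985.

\bibitem[EG]{EG} D.~Estes and R.~Guralnick, \emph{Module equivalences: local to global when primitive polynomials represent units}, J. Algebra 77 (1982), 138--157.

\bibitem[Gi]{Gi} S.~Gille, \emph{On quadratic forms over semilocal rings}, Trans. Amer. Math. Soc. 371 (2019), 1063--1082.

\bibitem[GSZ]{GSZ} S.~Gille, S.~Scully and C.~Zhong, \emph{Milnor-Witt $K$-groups of local rings}, Adv. Math. 286 (2016), 729--753.

\bibitem[Ja]{Ja} G.~Janusz, \emph{Parametrization of self-dual codes by orthogonal matrices}, Finite Fields Appl. 13 (2007), 450--491.

\bibitem[Ka]{Ka} K.~Kato, \emph{Symmetric bilinear forms, quadratic forms and Milnor $K$-theory in characteristic two}, Invent. Math. 66 (1982), 493--510.

\bibitem[KRW]{KRW} M.~Knebusch, A.~Rosenberg and R.~Ware, \emph{Structure of Witt rings and quotients of abelian group rings}, Amer. J. Math. 94 (1972), 119--155.

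\bibitem[MH]{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem[Mo]{Mo} F.~Morel, \emph{Sur les puissances de l'id\'eal fondamental de l'anneau de Witt}, Comment. Math. Helv. 79 (2004), 689--703.

\bibitem[Ni]{Ni} M.~Nicolas, \emph{A presentation of the symmetric Grothendieck-Witt group of local rings over $\F_2$}, arXiv:2504.18909.

\bibitem[RS]{RS} R.~Rogers and M.~Schlichting, \emph{On the presentation of the Grothendieck-Witt group of symmetric bilinear forms over local rings}, arXiv:2311.03962.

\end{thebibliography}

\end{document}
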